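\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title[Relative volume comparison on K\"ahler manifolds]{Asymptotically sharp relative volume comparison on K\"ahler manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
G. Liu proved that on a K\"ahler manifold with a nonzero Ricci lower bound, the Bishop-Gromov inequality for geodesic spheres improves by an unspecified factor $1-\epsilon$. For positive Ricci curvature we show that the round sphere can be replaced by $\mathbb{CP}^m$, up to a factor which tends to one as $m\to\infty$. For volumes of balls, comparison with $\mathbb{CP}^m$ holds at all radii up to an absolute constant. We also find the limit of the best $\epsilon$ as $m\to\infty$, for all radii and both signs of the curvature bound. In particular $\epsilon$ can be chosen independent of the dimension.
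\end{abstract}
\maketitle

\section{\bf{Introduction}}

Let $M^m$ be a complete K\"ahler manifold of complex dimension $m>1$. Fix $o\in M$, and let $A(r)$ and $V(r)$ be the area of $\partial B_o(r)$ and the volume of $B_o(r)$. Suppose that $Ric\geq(2m-1)k$ with $k\neq0$, and let $A_\R$ be the area function of the real space form of dimension $2m$ and curvature $k$. Liu \cite[Theorem 1]{L2} proved that for $0<a_0<a<b$,
\begin{equation}\label{liu}
\frac{A(b)}{A(a)}\leq(1-\epsilon)\frac{A_\R(b)}{A_\R(a)},\qquad \epsilon=\epsilon(a,b,m,k)>0,
\end{equation}
and that for $k=-1$ the constant depends only on $a_0$, $b-a$ and $m$. His proof gives no value for $\epsilon$. For $k>0$ he also showed that $\mathbb{CP}^m$ is not an exact model, since $(\mathbb{CP}^1)^m$ has larger diameter than $\mathbb{CP}^m$ with the same Einstein constant.

Our main result is that $\mathbb{CP}^m$ is nevertheless the right model in large dimension, until the radius comes within about $m^{-1/2}$ of its diameter. Throughout, $C$ and $c_0$ denote positive absolute constants.

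\begin{theorem}\label{thm1}
Let $M^m$ be a complete K\"ahler manifold with $Ric\geq 2(m+1)$. If $0<a<b<\frac\pi2$ and $m\cos^2b\geq1$, then
$$\frac{A(b)}{A(a)}\leq\Big(1+\frac{C}{(m\cos^2b)^{1/100}}\Big)\frac{\sin^{2m-1}b\,\cos b}{\sin^{2m-1}a\,\cos a}.$$
\end{theorem}

The last fraction is the value of $A(b)/A(a)$ on $\mathbb{CP}^m$ with $Ric=2(m+1)$, whose diameter is $\frac\pi2$. Nothing is assumed about the cut locus or the volume of $M$.

\begin{remark}
Exact comparison with the complex space forms holds under a bisectional curvature bound, by Li and Wang \cite{LW}, and under holomorphic sectional and orthogonal Ricci bounds, by Ni and Zheng \cite{NZ}. Ge and Zhang \cite{GZ} bound the volume of a ball using holomorphic sectional curvature alone. Under a Ricci bound, Liu \cite{L1} treated sufficiently small balls of a real analytic metric, and Zhang \cite{Z} proved the sharp bound for the total volume. Xiao and Zhou \cite{XZ} obtained a sharp relative comparison for domains built from a Green function. These domains are in general not geodesic balls.
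\end{remark}

\begin{cor}\label{cor1}
Suppose $Ric\geq2(m+1)$, and let $V_\C(r)$ be the volume of a ball of radius $r$ in $\mathbb{CP}^m$. Then for all $0<a<b$,
$$\frac{V(b)}{V(a)}\leq C\,\frac{V_\C(b)}{V_\C(a)}.$$
In the range of theorem \ref{thm1}, $C$ can be replaced by $1+C(m\cos^2b)^{-1/100}$.
\end{cor}

\begin{remark}
The Bishop-Gromov theorem gives this only with a constant of order $\sqrt m$. The example $(\mathbb{CP}^1)^m$, with $a=\frac\pi2$, shows that the constant cannot be $1$ in any dimension $m>1$.
\end{remark}

Past the equator of the round sphere, the factor $1-\epsilon$ is exponentially small.

\begin{theorem}\label{thm2}
Let $M^m$ be a complete K\"ahler manifold with $Ric\geq 2m-1$. For $\frac\pi2\leq a<b<\pi$,
$$\frac{A(b)}{A(a)}\leq Ce^{-c_0\sqrt m\,(b-a)}\,\frac{\sin^{2m-1}b}{\sin^{2m-1}a}.$$
\end{theorem}

The method also applies to a negative lower bound.

\begin{theorem}\label{thm3}
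Let $M^m$ be a complete K\"ahler manifold with $Ric\geq-2(m+1)$. For $0<a<b$,
$$\frac{A(b)}{A(a)}\leq\exp\Big(\frac{C(1+b-a)}{m^{1/100}}\Big)\frac{\sinh^{2m-1}b\,\cosh b}{\sinh^{2m-1}a\,\cosh a}.$$
\end{theorem}

Together the three theorems identify the best constant in (\ref{liu}) in the limit of large dimension. By scaling it suffices to take $k=\pm1$.

\begin{definition}
Let $\epsilon_m(a,b,k)$ be the largest number for which (\ref{liu}) holds on all complete K\"ahler manifolds $M^m$ with $Ric\geq(2m-1)k$. For $k=1$ we take $b<\pi$. Put
$$\Psi_1(r)=e^{-\frac32r\cot r}\cos r,\qquad \Psi_{-1}(r)=e^{-\frac32r\coth r}\cosh r.$$
\end{definition}

\begin{cor}\label{cor2}
For all $0<a<b$,
$$\lim_{m\to\infty}\epsilon_m(a,b,k)=\begin{cases}1-\Psi_k(b)/\Psi_k(a)&\text{if $k=-1$, or if $k=1$ and $b<\frac\pi2$},\\ 1&\text{if $k=1$ and $b\geq\frac\pi2$}.\end{cases}$$
\end{cor}

\begin{cor}\label{cor3}
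The constant $\epsilon>0$ in (\ref{liu}) can be chosen independent of $m$. For $k=-1$ it can be chosen to depend only on $a_0$ and $b-a$.
\end{cor}

\begin{remark}
We have not optimized the exponent $1/100$, and the theorems carry new information only for large $m$. We do not decide whether the error factor in theorem \ref{thm1} can be removed for fixed $b$ and large $m$. Nor do we remove it from theorem \ref{thm3}, which is the question raised in \cite[Section 5]{L2}.
\end{remark}

As in \cite{CC} and \cite{L2}, we replace the distance function by a solution of an elliptic equation. Ours is of $p$-Laplace type, with $p=m^{3/2}$ at unit scale. Since $p\gg m$, the gradient lines of the solution are nearly radial. Since $p\ll m^2$, the density of its flux is regular enough to serve as a weight in the K\"ahler Bochner formula. The entropy of this flux is then almost monotone, and it controls the area. Approximating transport along geodesics by $p$-Laplace equations goes back to Evans and Gangbo \cite{EG}. For monotone quantities attached to harmonic and $p$-harmonic functions, see \cite{C} and \cite{AFM}.

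Section 2 contains the Bochner type formulas and the model functions. In section 3 we derive the corollaries and prove theorems \ref{thm1} and \ref{thm3}. Theorem \ref{thm2} is deduced from theorem \ref{thm1} in section 4.

We use the following notation. Let $r=d(o,\cdot)$, and let $\mathcal J(r,v)\,dr\,dv$ be the volume element in polar coordinates. We define $A(r)$ as the integral of $\mathcal J(r,v)$ over the unit vectors $v$ whose cut distance exceeds $r$. Thus $A$ is the right derivative of $V$. Ratios are considered only when $A(a)>0$. The positive and negative parts of $x$ are $x^\pm\geq0$, and $O(\cdot)$ involves only absolute constants.

\section{\bf{Bochner type formulas and the model spaces}}

Let $u$ be a function with $\sigma=|\nabla u|>0$, and put $\nu=\nabla u/\sigma$. Write
$$\nabla\log\sigma=t\nu+Z,\qquad Z\perp\nu.$$
Let $S$ be the restriction of $\nabla^2u/\sigma$ to $\nu^\perp$, and let $\mathcal H=\{\nu,J\nu\}^\perp$. Denote by $h$ the trace of $S|_{\mathcal H}$, by $L$ the $J$-invariant part of $S|_{\mathcal H}$, and by $\zeta$ the $\mathcal H$-component of $Z-JS(J\nu)$.

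\begin{prop}\label{prop1}
On a K\"ahler manifold,
\begin{align}
\dv\big(\sigma^2(Z-(\tr S)\nu)\big)&=\sigma^2\big(|S|^2+2|Z|^2-(2t+\tr S)\tr S+Ric(\nu,\nu)\big),\label{B}\\
\dv\big(\sigma^2(\zeta-h\nu)\big)&=\sigma^2\big(2|L|^2+2|\zeta|^2-(2t+2S(J\nu,J\nu)+h)h\big).\label{K}
\end{align}
Both formulas hold weakly if $u\in C^1\cap W^{2,2}_{loc}$.
\end{prop}

\begin{proof}
Let $T=\nabla^2u$, and let $T^J=\frac12(T-JTJ)$ be its Hermitian part. For smooth $u$ we have $\dv T=\nabla\Delta u+Ric(\nabla u)$. Since $\partial\overline\partial u$ is closed, $2\dv T^J=\nabla\Delta u$. Therefore
\begin{align*}
\dv(T\nabla u-\Delta u\nabla u)&=|T|^2-(\Delta u)^2+Ric(\nabla u,\nabla u),\\
\dv(2T^J\nabla u-\Delta u\nabla u)&=2|T^J|^2-(\Delta u)^2.
\end{align*}
These identities pass to $W^{2,2}$ limits. Now substitute $T\nu=\sigma(t\nu+Z)$, $\Delta u=\sigma(t+\tr S)$ and, with $t_1=t+S(J\nu,J\nu)$,
$$2T^J\nu=\sigma(t_1\nu+\zeta),\qquad 2|T^J|^2=\sigma^2(t_1^2+2|\zeta|^2+2|L|^2).$$
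\end{proof}

\begin{remark}
Formula (\ref{K}) is a form of \cite[Proposition 1]{L2}. Munteanu \cite{M} and Munteanu and Wang \cite{MW} obtained sharp integral estimates by treating the Hermitian part of the Hessian separately. Xiao and Zhou \cite{XZ} combine the two formulas so that the terms linear in the deviation from the model cancel. The coefficient $\theta$ below plays the same role.
\end{remark}

Now suppose $Ric\geq2(m+1)\kappa$, where $\kappa=-1$ or $0<\kappa\leq1$. Let $\sn''+\kappa\sn=0$, $\sn(0)=0$, $\sn'(0)=1$. For $\kappa>0$ put $D=\pi/(2\sqrt\kappa)$, and take $r<D$. The geodesic spheres of the complex space form have area proportional to $A_\C=\sn^{2m-1}\sn'$. Their principal curvatures and mean curvature are
$$\beta=\frac{\sn'}{\sn},\qquad \alpha=\beta-\frac\kappa\beta,\qquad H=\alpha+(2m-2)\beta.$$
They satisfy
\begin{equation}\label{ode}
\beta'=\alpha\beta-2\beta^2=-\beta^2-\kappa,\qquad -H'=\alpha^2+(2m-2)\beta^2+2(m+1)\kappa>0.
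\end{equation}
Let $A_\R$ and $H_\R=A_\R'/A_\R$ belong to the real space form with the same Ricci curvature. Put
$$\Lambda=m|\kappa|,\qquad\omega=H_\R-H,\qquad \theta=\frac{2(\alpha-\beta)}{(2m+2)\beta-\alpha}=\frac{-2\kappa}{(2m+1)\beta^2+\kappa}.$$

\begin{lemma}
We have $\omega\geq0$, and
\begin{equation}\label{omega}
\omega\leq\frac12\ \text{ if }\kappa=-1,\qquad \omega(r)\leq\frac1{D-r}\ \text{ if }\kappa>0\text{ and }H(r)\geq0.
\end{equation}
Suppose $\Lambda\geq2$, and suppose $r\leq D-1$ if $\kappa>0$. Then
\begin{equation}\label{model}
\Lambda\leq H\leq H_\R\leq Cm\beta,\qquad |\theta|(1+|\alpha|+\beta)+|\theta'|\leq\frac C\Lambda,\qquad m|\theta\beta'|\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the Riccati equations of the two models gives
$$\omega'+\frac{H_\R+H}{2m-1}\,\omega=\frac{2m-2}{2m-1}(\alpha-\beta)^2,\qquad\omega(0)=0,$$
so $\omega\geq0$. If $\kappa=-1$, then $|\alpha-\beta|\leq1$ and $H\geq2m$, so $\omega'+2\omega\leq1$. If $\kappa>0$, then $\beta=\sqrt\kappa\tan(\sqrt\kappa(D-r))\geq\kappa(D-r)$. Hence $\omega'\leq(D-r)^{-2}$ as long as $H\geq0$. This proves (\ref{omega}).

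In the range of (\ref{model}) we have $\beta\geq|\kappa|$, $|\alpha-\beta|\leq1$, $|\theta|\leq2|\kappa|/(m\beta^2)$ and $|\theta'|\leq C|\theta\beta'|/\beta$. These give (\ref{model}).
\end{proof}

We shall use two further known results. Let $I(r)$ be the probability density on $[0,\pi]$ proportional to $\sin^{2m-1}r$, and let $F(r)=\int_0^rI$. The L\'evy-Gromov inequality \cite[Appendix C]{G}, applied to balls, says that if $Ric\geq2m-1$, then
\begin{equation}\label{LG}
\frac{A(r)}{Vol(M)}\geq I\circ F^{-1}\Big(\frac{V(r)}{Vol(M)}\Big).
\end{equation}
Since $I\geq c_0\sqrt m\min(F,1-F)$, scaling shows that for $Ric\geq2(m+1)\kappa>0$,
\begin{equation}\label{cheeger}
A(r)\geq c_0\sqrt\Lambda\,\min\big(V(r),Vol(M)-V(r)\big).
\end{equation}

The second is Lieberman's regularity theorem \cite{Li}. Let $R\in C^1(0,\infty)$ be positive, with $\sigma R'(\sigma)/R(\sigma)$ between two positive constants, and let $w>0$ be locally Lipschitz. Then every weak solution of $\dv(wR(|\nabla u|)\nabla u/|\nabla u|)=0$ of locally finite energy has a locally H\"older continuous gradient.

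\section{\bf{Relative volume comparison}}

We begin by deriving the corollaries from the theorems.

\medskip
\noindent\emph{Proof of corollary \ref{cor1}:}
Define $b_*\in(0,\frac\pi2)$ by $m\cos^2b_*=1$, and normalize $A_\C=V_\C'$. Let $b\leq b_*$, and let $\Gamma$ be the error factor of theorem \ref{thm1} at $b$. For $a\leq r\leq b$, the theorem gives
$$\frac{A(r)}{A_\C(r)}\leq\Gamma\inf_{(0,a)}\frac A{A_\C}\leq\Gamma\,\frac{V(a)}{V_\C(a)}.$$
Multiplying by $A_\C(r)$ and integrating proves the corollary for $b\leq b_*$.

Since $b_*\geq\frac\pi2-C/\sqrt m$, a ball of radius $b_*$ fills a definite fraction of the round sphere with $Ric=2(m+1)$. So $Vol(M)\leq CV(b_*)$ by the Bishop-Gromov theorem. This settles the case $a\geq b_*$, and reduces the case $a<b_*<b$ to $b=b_*$. \qed

\medskip
\noindent\emph{Proof of corollary \ref{cor2}:}
Let $k=1$ and $\lambda^2=\frac{2m-1}{2m+2}$, so that $(2m-1)(1-\lambda)\to\frac32$. For $\mathbb{CP}^m$ with $Ric=2m-1$, the quotient $A_\C/A_\R$ is proportional to
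\begin{equation}\label{quot}
\Big(\frac{\sin\lambda r}{\sin r}\Big)^{2m-1}\cos\lambda r,
\end{equation}
which tends to $\Psi_1(r)$. For $b<\frac\pi2$, this example bounds $\epsilon_m$ from above, and theorem \ref{thm1} gives the matching lower bound. The case $k=-1$ follows in the same way from theorem \ref{thm3}.

By the Bishop-Gromov theorem, $\epsilon_m$ does not decrease when $[a,b]$ is enlarged. So the case $b=\frac\pi2$ follows from $\Psi_1(\frac\pi2)=0$. The case $b>\frac\pi2$ follows from theorem \ref{thm2} on $[\max(a,\frac\pi2),b]$. \qed

\medskip
\noindent\emph{Proof of corollary \ref{cor3}:}
Differentiation gives
$$-(\log\Psi_1)'(r)=\frac1{\sin^2r}\int_0^r\sin^2t\tan^2t\,dt,$$
and the same formula with hyperbolic functions for $\Psi_{-1}$. Hence the limit in corollary \ref{cor2} is positive, which settles all large $m$. Liu's theorem covers the remaining finitely many dimensions.

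For $k=-1$ we may shorten the interval so that $b-a\leq1$. The function $-(\log\Psi_{-1})'$ has a positive lower bound on $[a_0,\infty)$. The logarithmic derivative of the hyperbolic version of (\ref{quot}) converges to $(\log\Psi_{-1})'$ uniformly there. Since theorem \ref{thm3} is uniform in $a$, the same argument gives a constant depending only on $a_0$ and $b-a$. \qed

\medskip
Theorems \ref{thm1} and \ref{thm3} come from an estimate at a single scale. The large parameter in it is $\Lambda=m|\kappa|$, which may be much smaller than $m$.

\begin{prop}\label{prop2}
There is an absolute constant $\Lambda_0$ with the following property. Let $Ric\geq2(m+1)\kappa$, where $\kappa=-1$ or $0<\kappa\leq1$, and let $\Lambda\geq\Lambda_0$. Let $0<a<b\leq a+2$, and if $\kappa>0$ assume $D-3\leq a<b\leq D-1$. Then
$$\frac{A(b)}{A(a)}\leq\exp\big(C\Lambda^{-1/100}\big)\frac{A_\C(b)}{A_\C(a)}.$$
\end{prop}

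\noindent\emph{Proof of theorems \ref{thm1} and \ref{thm3}:}
For theorem \ref{thm1}, put $t_j=2^j(\frac\pi2-b)$ and divide $[a,b]$ at the points $\frac\pi2-t_j$. On the piece with right endpoint $\frac\pi2-t_j$, divide the metric by $\kappa=\min(1,t_j^2)$. The radii then satisfy the hypotheses of proposition \ref{prop2}, and $\Lambda\geq4^{j-1}m\cos^2b$.

If $\Lambda<\Lambda_0$, the conclusion of the proposition still holds on this piece with a larger $C$. Indeed $A/A_\R$ is nonincreasing, and $\omega\leq1$ by (\ref{omega}), because $m\cos^2b\geq1$ implies $H\geq0$ up to $b$. The errors form a geometric series with sum at most $C(m\cos^2b)^{-1/100}$. This proves theorem \ref{thm1}.

For theorem \ref{thm3}, divide $[a,b]$ into at most $1+b-a$ pieces of length at most one, and argue in the same way. \qed

\medskip
\noindent\emph{Proof of proposition \ref{prop2}:}
We take $\Lambda_0$ as large as needed, and set
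$$\ve=\Lambda^{-1/100},\qquad K=\Lambda^{5/4},\qquad p=\Lambda^{3/2}.$$
Thus $K/p=\ve^{25}$. Since $A/A_\R$ is nonincreasing and $0\leq\omega\leq1$, we may assume $a\geq\ve$, $b-a\geq2\ve$ and $A(b)>0$. Multiply $A_\R$ by a constant so that $A_\R(b)=A(b)$, and put
$$\gamma=\log\frac{A(a)}{A_\R(a)}\geq0,\qquad\tau=\int_a^b\omega\,dr\leq2.$$
We must show that
\begin{equation}\label{goal}
\tau-\gamma\leq C\ve,
\end{equation}
so we may also assume $\gamma\leq2$.

We first construct a cut-off function. Let $\delta=5\ve^4$ if $\kappa>0$, and $\delta=\ve^5$ if $\kappa=-1$. Let $I_a=[a,a+\ve]$ and $I_b=[b-\ve,b]$. The same symbols will denote the corresponding annuli. For $r_0\in(0,a]$ with $a-r_0\leq\ve^{-2}$, put $\ell=b-r_0\leq2\ve^{-2}$, and define $f$ and $\chi$ on $[r_0,b]$ by
\begin{equation}\label{f}
f(r_0)=0,\qquad f'=\frac1\ve1_{I_a}-\frac{1-\delta\ell}\ve1_{I_b}-\delta,\qquad \chi(r)=\sn^2(r)\int_r^b\frac f{\sn^2}.
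\end{equation}
Then $f(b)=0$, $|f|\leq1$ and $2\beta\chi-\chi'=f$. If $r_0<a$, then $f$ changes sign exactly once, from negative to positive, at a point of $I_a$.

\begin{claim}\label{cl1}
We can choose $r_0<a$ so that $\chi(r_0)=0$. Then $\chi>0$ on $(r_0,b)$, and
\begin{equation}\label{cut}
\chi+\frac{\chi'^2}\chi+\frac{H_\R^2\chi}{\Lambda^2}+\frac{H_\R|f|}\Lambda\leq C\ve^{-10},\qquad \int_{r_0}^bf\omega\,dr=\tau+O(\ve).
\end{equation}
If $\kappa>0$, we also have $\int_{r_0}^aH_\R\,dr\leq C\Lambda\ve^{-10}$.
\end{claim}

\begin{proof}
The integral $\int_{r_0}^bf/\sn^2$ is continuous in $r_0$, positive for $r_0=a$, and at most
\begin{equation}\label{r0}
\frac2{\sn^2a}-\delta\int_{r_0}^a\frac{r-r_0}{\sn^2r}\,dr.
\end{equation}
If $a\leq\ve^{-2}$, this tends to $-\infty$ as $r_0\to0$. Otherwise it is negative at $r_0=a-\ve^{-2}$. For $\kappa>0$ this holds because $\sn$ increases and $\delta\ve^{-4}>4$. For $\kappa=-1$ it follows from the exponential growth of $\sn$. So the integral vanishes for some $r_0$. The sign pattern of $f$ then gives $\chi>0$.

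From $\chi(r)\leq2\sn^2(r)/\sn^2(\max(r,a))$ and $a\geq\ve$, we get $\chi\leq2$ and $\beta^2\chi\leq C\ve^{-2}$. The function $f$ is $\frac2\ve$-Lipschitz and vanishes at both ends. Where $f<0$, it follows that $\chi\geq\int_{r_0}^r|f|\geq\ve f^2/4$. Where $f>0$, integrating over $[r,r+\ve f(r)/2]$ gives $\chi\geq\ve f^2/C$. Hence $f^2/\chi$ and $\chi'^2/\chi$ are at most $C\ve^{-2}$.

If $\kappa>0$ and $\sqrt\kappa(\ve^{-2}+3)\leq1$, then $\beta\leq2\kappa(D-r)$ on $[r_0,b]$. So $H_\R\leq C\Lambda\ve^{-2}$, which bounds both $H_\R^2\chi$ and $\int H_\R$ as claimed. In all other cases $m\leq C\Lambda\ve^{-4}$, so $H_\R^2\chi\leq Cm^2\beta^2\chi\leq C\Lambda^2\ve^{-10}$. If moreover $\kappa>0$, then $\sn r\leq r$ and $H_\R\leq Cm/r$. Since (\ref{r0}) is nonnegative, $\log(a/r_0)\leq C\ve^{-6}$, and the bound on $\int H_\R$ follows. The bound on $H_\R|f|$ follows from those on $H_\R^2\chi$ and $f^2/\chi$.

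Finally, $|f-1|\leq\delta\ell\leq C\ve^2$ between $I_a$ and $I_b$. By (\ref{omega}), $\int_{r_0}^a|f|\omega$ is at most $\delta\ve^{-2}\log(\ve^{-2}+3)$ if $\kappa>0$, and at most $\delta\ve^{-4}$ if $\kappa=-1$. Both are $O(\ve)$.
\end{proof}

Next we choose the equation. If $\kappa=-1$, let $\vartheta\equiv1$. If $\kappa>0$, let $\vartheta$ be the continuous function with
$$\vartheta(\sigma)=1+\frac{p(\sigma-1)}{2K}\quad\text{on }\Big[1-\frac Kp,\,1+\frac1{p^2}\Big],$$
which is constant on either side of this interval. Thus $\frac12\leq\vartheta\leq2$. Let $q(\sigma)$ be the continuous function which equals $p/\vartheta$ on $(0,1]$, is affine on $[1,1+p^{-2}]$, and equals $K$ afterwards. Then $K\leq q\leq2p$. Define
$$R(\sigma)=\exp\int_1^\sigma\frac{q(z)}z\,dz,\qquad \Theta(\sigma)=\sigma\vartheta(\sigma),\qquad\Phi(\sigma)=\int_1^\sigma q\vartheta\,dz.$$
We write $s=R(\sigma)$. Since $\Theta-1$ has the sign of $\sigma-1$, we have $\Phi\geq\log s$. Moreover,
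\begin{equation}\label{Phi}
\begin{aligned}
&\Phi=p(\sigma-1),\quad s\leq\sigma^p&&\text{for }\sigma\leq1,\\
&K(\sigma-1)\leq\Phi\leq2K(\sigma-1)+2/p,\quad s\geq1+K(\sigma-1)&&\text{for }\sigma\geq1.
\end{aligned}
\end{equation}

On $\Omega=\{r_0<r<b\}$ we use the measure $d\mu=dVol/A_\R(r)$. Integrals without further indication are over $\Omega$ with respect to $\mu$. Along a minimal geodesic from $o$ whose cut distance exceeds $b$, set
$$s_0=\frac{\mathcal J(b,v)/A_\R(b)}{\mathcal J(r,v)/A_\R(r)},$$
and set $s_0=0$ elsewhere. Bishop's inequality gives $0\leq s_0\leq1$. Minimize
$$\int\Big(\int_0^{|\nabla u|}R(z)\,dz-s_0\langle\nabla u,\nabla r\rangle\Big)$$
among functions $u\in W^{1,K+1}_{loc}(B_o(b))$ which vanish on $B_o(r_0)$ and have $\nabla u\in L^{K+1}$. The functional is convex and coercive, and $B_o(b)$ is connected, so a minimizer exists. We apply the notation of section 2 to $u$, and put $c=\langle\nu,\nabla r\rangle$. At critical points we set $s=0$ and $c=1$. For every admissible $\eta$,
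\begin{equation}\label{EL}
\int\langle s\nu-s_0\nabla r,\nabla\eta\rangle=0.
\end{equation}
The quantity $s_0\mathcal J/A_\R$ is constant along each geodesic, and its integral over $v$ is one. Taking $\eta$ compactly supported in $\Omega$, and then radial, we obtain
\begin{equation}\label{flux}
\dv\Big(\frac{s\nu}{A_\R}\Big)=0\ \text{ in }\Omega,\qquad\int j(r)\,sc=\int_{r_0}^bj\,dr\ \text{ for bounded }j.
\end{equation}
By Lieberman's theorem $u\in C^1(\Omega)$. Where $\nabla u\neq0$ the equation is locally uniformly elliptic, and difference quotients give $u\in W^{2,2}_{loc}$ there.

The errors will be measured by
$$P=\int\Phi^-sc,\qquad W=\int s\sigma(1-c)+\int(s-1)^+(\sigma-1)^+,\qquad\E=\ve+\ve^{15}P.$$

\begin{claim}\label{cl2}
We have $\int s\sigma\leq4\ell$ and $W\leq9P/p$. In particular $P\geq0$ and $KW\leq9\ve^{10}\E$.
\end{claim}

\begin{proof}
Taking $\eta=u$ in (\ref{EL}) gives $\int s\sigma\leq\int s_0\sigma$. Since $s_0\sigma\leq2s_0+\frac12s\sigma$ and $\int s_0=\ell$, the first assertion follows. Subtracting $\int sc=\int s_0$, we also get
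$$\int s(\sigma-c)\leq\int s_0(\sigma-1)\leq\int(\sigma-1)^+.$$
By (\ref{Phi}) this can be rewritten as
$$\int_{\sigma\leq1}s\sigma(1-c)+\int_{\sigma>1}\big(s(1-c)+(s-1)(\sigma-1)\big)\leq\frac Pp.$$
It remains to note that $s\sigma(1-c)$ is at most $2s(1-c)$ when $\sigma\leq2$, and at most $8(s-1)(\sigma-1)$ when $\sigma\geq2$.
\end{proof}

Let $\Omega'=\Omega$ if $\kappa>0$, and $\Omega'=\{a<r<b\}$ if $\kappa=-1$. Let $\mathcal N$ be the subset of $\Omega'$ where $\sigma<1-K/p$.

\begin{claim}\label{cl3}
We have $\int_{\mathcal N}s\leq e^{-K/2}$ and $\int_{\Omega'}(1+\Phi^-)s(1-c)\leq C\ve\E$.
\end{claim}

\begin{proof}
We first show that $\mu(\Omega')\leq e^{K/2}$. On $[a,b]$ we have $A_\R\leq A\leq e^2A_\R$, so this annulus has measure at most $2e^2$. Suppose $\kappa>0$. Since $H_\R\geq\Lambda$,
$$V(b)-V(a)\geq A_\R(a)\frac{e^{\Lambda\ve}-1}\Lambda>A(a).$$
Hence (\ref{cheeger}) forces $V(a)\leq A(a)$. By claim \ref{cl1},
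$$\mu(\{r_0<r<a\})\leq\frac{V(a)}{A_\R(r_0)}\leq e^2\frac{A_\R(a)}{A_\R(r_0)}\leq\exp(C\Lambda^{11/10}).$$
This gives the bound on $\mu(\Omega')$.

On $\mathcal N$ we have $s\leq e^{-K}$, which proves the first assertion. As $\Phi^-\leq p$, the set $\mathcal N$ contributes at most $4pe^{-K/2}\leq\ve^2$ to the second integral. On $\Omega'\setminus\mathcal N$ we have $\sigma\geq\frac12$ and $\Phi^-\leq K$, so this set contributes at most $4KW$.
\end{proof}

The K\"ahler condition is used in the next claim.

\begin{claim}\label{cl4}
$\displaystyle\int(f'\Phi+f\omega\Theta)\,sc\leq C\E$.
\end{claim}

\begin{proof}
Let $S_0$ be the symmetric form on $\nu^\perp$ with eigenvalue $\alpha(r)$ on $J\nu$ and $\beta(r)$ on $\mathcal H$. Put
$$E=S-S_0,\qquad x=\tr E,\qquad e=E(J\nu,J\nu),\qquad y=x-e.$$
Let $L_E$ be the $J$-invariant part of $E|_{\mathcal H}$. The equation in (\ref{flux}) reads $\tr S+qt=H_\R c$, that is,
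\begin{equation}\label{x}
x+qt=\omega-H_\R(1-c)=\omega c-H(1-c).
\end{equation}
Set
$$G=\frac{\Theta s}{A_\R},\qquad \varrho=\frac{\sigma\Theta'}\Theta,\qquad Q=|E|^2+q|Z|^2+\frac\varrho qx^2.$$
At the corners of $\Theta$ we use either one-sided derivative, since $\nabla\sigma=0$ almost everywhere on a level set of $\sigma$. By construction, $\frac1{2p}\leq\frac\varrho q\leq\frac3\Lambda$. If $\kappa>0$, then $\frac\varrho q\geq\frac1{16K}$ outside $\mathcal N$. If $\kappa=-1$, then $x^2\leq2m|E|^2\leq K|E|^2$. Therefore
\begin{equation}\label{xQ}
x^2+y^2\leq CpQ\ \text{ everywhere},\qquad x^2\leq16KQ\ \text{ outside }\mathcal N.
\end{equation}

We have
$$\nabla\log(G/\sigma^2)=(q+\varrho-2)(t\nu+Z)-H_\R\nabla r,\qquad\dv(G\nu)=\varrho tG.$$
Define $X_1=Z-x\nu$, $X_2=\zeta-y\nu$ and $D_i=G^{-1}\dv(GX_i)$. Proposition \ref{prop1} and the equation give
\begin{align*}
D_1={}&|S|^2+Ric(\nu,\nu)+H'c+(q+\varrho)|Z|^2-\varrho tx-H_\R\langle Z,\nabla r\rangle,\\
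D_2={}&2|L|^2-(\alpha+e)h+(2m-2)\beta'c+D_3,
\end{align*}
where
$$D_3=2|\zeta|^2+(q+\varrho-2)\langle\zeta,Z\rangle-\varrho ty-H_\R\langle\zeta,\nabla r\rangle.$$
Expand around $S_0$, using (\ref{ode}), the Ricci bound and $-H'(1-c)\geq0$. This yields
\begin{align*}
D_1\geq{}&2\beta x+2(\alpha-\beta)e+|E|^2+q|Z|^2-\varrho tx-H_\R\langle Z,\nabla r\rangle,\\
D_2={}&(4\beta-\alpha)x-\big((2m+2)\beta-\alpha\big)e-ey+2|L_E|^2-(2m-2)\beta'(1-c)+D_3.
\end{align*}
In $D_1+\theta D_2$ the terms linear in $e$ cancel.

We estimate the other terms. The component of $\nabla r$ orthogonal to $\nu$ has length at most $\sqrt{2(1-c)}$, and $|\zeta|\leq|Z|+|E|$. Put $Y=1+H_\R^2(1-c)$. By (\ref{x}) we have $(x+qt)^2\leq CY$. Hence
$$|E|^2+q|Z|^2-\varrho tx-H_\R\langle Z,\nabla r\rangle\geq\frac34Q-\frac{CY}\Lambda,\qquad |\varrho t|\leq\frac C\Lambda(|x|+\sqrt Y).$$
By (\ref{model}) and (\ref{xQ}), the remaining terms of $\theta D_2$ are bounded in absolute value by
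$$\frac C\Lambda\Big(\sqrt{pQ}+\sqrt p\,Q+\sqrt{QY}\Big)+C(1-c).$$
Since $\sqrt p/\Lambda=\Lambda^{-1/4}$ and $H_\R\geq\Lambda$, we conclude that
\begin{equation}\label{point}
D_1+\theta D_2\geq2\beta x+\frac Q2-C\Big(\frac{H_\R^2(1-c)}\Lambda+\Lambda^{-1/2}\Big).
\end{equation}

We now integrate $\dv(\chi G(X_1+\theta X_2))$, postponing the justification to the end of the proof. The derivatives of $\chi$ and $\theta$ contribute $G$ times
$$-\chi'x+\chi'x(1-c)+\chi'\langle Z,\nabla r\rangle+(\theta\chi)'\big(\langle\zeta,\nabla r\rangle-yc\big).$$
By (\ref{model}) and (\ref{xQ}), this expression is at least
$$-\chi'x-\frac{\chi Q}2-C\Big(\chi+\frac{\chi'^2}\chi\Big)\big(K(1-c)+p1_{\mathcal N}+\Lambda^{-1/2}\big).$$
Combine this with (\ref{point}), and recall that $2\beta\chi-\chi'=f$ and $\Theta\leq2\sigma$. Claims \ref{cl1}, \ref{cl2} and \ref{cl3} give
\begin{equation}\label{int}
\int fx\,\Theta s\leq C\ve^{-10}\big(KW+pe^{-K/2}+\Lambda^{-1/2}\ell\big)\leq C\E.
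\end{equation}
Since $\Theta qt=\langle\nabla\Phi(\sigma),\nu\rangle$, the equation in (\ref{flux}) gives $-\int f\Theta qt\,s=\int f'\Phi\,sc$. Also $\int|f|H(1-c)\Theta s\leq C\ve^{-10}\Lambda W\leq C\E$. Inserting the last expression of (\ref{x}) in (\ref{int}) proves the stated inequality.

It remains to justify the integrations by parts. In this paragraph bounds may depend on $u$ and on a compact subset of $\Omega$. Let $\psi$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $\psi_j=\psi(j\sigma)$. Multiplying $G$ by $\psi_j$ removes the critical set. It adds to the two divergences the terms
$$G\sigma\psi_j'\,(|Z|^2-tx),\qquad G\sigma\psi_j'\,(\langle\zeta,Z\rangle-ty).$$
Here $\sigma\psi_j'$ is nonnegative, uniformly bounded, and tends to zero pointwise. By (\ref{x}), both $-tx$ and $D_1-Q/2$ are locally bounded below, and $|X_1|^2$ is at most a constant times $Q$. Testing the first divergence with the square of a cut-off function therefore bounds $\psi_jGQ$ in $L^1_{loc}$, uniformly in $j$. So $GQ\in L^1_{loc}(\Omega)$, and the added terms tend to zero by dominated convergence. The same applies to the identity for $\Phi$, because $s|t|\leq s\sigma t^2+s/\sigma$ is locally integrable.

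This proves the inequality for $\chi_j=((\sqrt\chi-1/j)^+)^2$ and $f_j=2\beta\chi_j-\chi_j'$. These functions have compact support in $(r_0,b)$ and satisfy the first bound in (\ref{cut}). Moreover $f_j\to f$ and $f_j'\to f'$ boundedly almost everywhere, since $|\chi_j''|\leq|\chi''|+\chi'^2/\chi$. As $s\Phi$ and $s\Theta$ are integrable, we may let $j\to\infty$.
\end{proof}

We finish by bounding the left side of claim \ref{cl4} from below. Separating the cases $s\leq1+\ve$ and $s>1+\ve$ in (\ref{Phi}), we find
$$s\Phi^+\leq C\ve\,s1_{\{\sigma>1\}}+\frac{CK}\ve(s-1)^+(\sigma-1)^+.$$
By (\ref{flux}) and claims \ref{cl2} and \ref{cl3}, it follows that for $I_*=I_a$ or $I_b$,
\begin{equation}\label{plus}
\frac1\ve\int_{I_*}s=1+O(\E),\qquad\frac1\ve\int_{I_*}s\Phi^+\leq C\E,\qquad\ve^2\int s\Phi^+\leq C\E.
\end{equation}

On $I_a$ we use $\Phi c\geq\log s-2\Phi^+$ and $s\log s\geq(1-\gamma)s-e^{-\gamma}$. Since $\mu(I_a)\leq\ve e^\gamma$, this gives
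$$\frac1\ve\int_{I_a}\Phi sc\geq-\gamma-C\E.$$
On $I_b$ we use $\Phi c\leq\Phi^++\Phi^-(1-c)$. By claim \ref{cl3} and (\ref{plus}),
$$\frac1\ve\int_{I_b}\Phi sc\leq C\E.$$
Also $-\delta\int\Phi sc\geq\delta P-C\E$. In view of (\ref{f}), these three inequalities give
\begin{equation}\label{first}
\int f'\Phi\,sc\geq-\gamma+\delta P-C\E.
\end{equation}

Next we show that
\begin{equation}\label{second}
\int f\omega\Theta\,sc=\tau+O(\E).
\end{equation}
With $1$ in place of $\Theta$, this is (\ref{flux}) and (\ref{cut}). If $\kappa=-1$, the region $r<a$ contributes at most $4\delta\ve^{-2}\ell\leq C\ve$ to either integral. So it suffices to prove $\int_{\Omega'}s|\Theta-1|\leq C\E$.

Where $\sigma>1$ we have $|\Theta-1|\leq C(\Phi^++1)/K$, and we apply (\ref{plus}) and claim \ref{cl2}. Where $\sigma\leq1$ and $\kappa>0$, we have $|\Theta-1|\leq\Phi^-/K$, while $\int s\Phi^-\leq P+C\E$ by claim \ref{cl3}. Where $\sigma\leq1$ and $\kappa=-1$, we have $|\Theta-1|\leq2\sigma K/p$ on $\Omega'\setminus\mathcal N$, and we apply claims \ref{cl2} and \ref{cl3}. This proves (\ref{second}).

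Claim \ref{cl4}, (\ref{first}) and (\ref{second}) now give
$$\tau-\gamma+\delta P\leq C\ve+C\ve^{15}P.$$
Since $P\geq0$ and $\delta\geq\ve^5$, the last term is absorbed. This proves (\ref{goal}), and with it proposition \ref{prop2}. \qed

\section{\bf{Comparison beyond the equator}}

\noindent\emph{Proof of theorem \ref{thm2}:}
For bounded $m$ the assertion follows from the Bishop-Gromov theorem, so let $m$ be large. We may also assume $A(b)>0$ and $b'=b-m^{-1/2}\geq a$. Divide $A$ and $V$ by $Vol(M)$, and put
$$\varphi(r)=\frac{A(r)}{I(r)},\qquad\eta(r)=F^{-1}(V(r))-r.$$
The function $\varphi$ is nonincreasing, $\int_0^\pi\varphi I\,dr=1$ and $V\geq F$. By (\ref{LG}), $\eta$ is nondecreasing on $(0,b]$.

\begin{claim}\label{cl5}
$\eta(a)\geq c_0/\sqrt m$.
\end{claim}

\begin{proof}
Let $r_1=\frac\pi2-8z/\sqrt m$ and $r_2=\frac\pi2-z/\sqrt m$. Fix the absolute constant $z$ so large that, after rescaling, the error factor of theorem \ref{thm1} at $r_2$ is at most $2$. As $m\to\infty$, the ratio of the values of (\ref{quot}) at $r_2$ and $r_1$ tends to $\frac18$. Hence $\varphi(r_2)\leq\frac12\varphi(r_1)$ for large $m$. It follows that
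\begin{align*}
V(r_1)-F(r_1)&=\int_0^{r_1}\int_{r_1}^\pi\big(\varphi(r)-\varphi(r')\big)I(r)I(r')\,dr'\,dr\\
&\geq\frac12V(r_1)\big(1-F(r_2)\big)\geq\frac14F(r_1).
\end{align*}
As $m\to\infty$, $F(r_1)$ tends to a positive Gaussian tail. Since $I\leq C\sqrt m$, we get $\eta(a)\geq\eta(r_1)\geq c_0/\sqrt m$.
\end{proof}

Write $\eta=\eta(a)$, and extend $I$ by zero beyond $\pi$. By (\ref{LG}) we have $I(a+\eta)\leq\varphi(a)I(a)$. Since $(\log I)''\leq-(2m-1)$ on $(0,\pi)$,
$$I(r+\eta)\leq e^{-(2m-1)\eta(r-a)}\varphi(a)I(r)\qquad\text{for }r\geq a.$$
Integrating over $r\geq b'$ and using $\eta(b')\geq\eta$, we obtain
\begin{equation}\label{tail}
1-V(b')\leq1-F(b'+\eta)\leq e^{-(2m-1)\eta(b'-a)}\varphi(a)\big(1-F(b')\big).
\end{equation}
The same concavity gives $I(r+m^{-1/2})\leq e^{-1/2}I(r)$ for $r\geq\frac\pi2$. Hence
$$1-V(b')\geq\varphi(b)\big(F(b)-F(b')\big)\geq(1-e^{-1/2})\,\varphi(b)\big(1-F(b')\big).$$
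Together with (\ref{tail}) and claim \ref{cl5}, this gives $\varphi(b)\leq Ce^{-c_0\sqrt m(b-a)}\varphi(a)$, which is theorem \ref{thm2}. \qed

\end{document}
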